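\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Bounded saturation of forbidden $0$-$1$ submatrices is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation function $sat(P,n)$ of a $0$-$1$ matrix $P$ is the least number of $1$ entries in an $n\times n$ matrix that avoids $P$ and is maximal with this property. Fulek and Keszegh proved that this function is either bounded or linear, and asked whether an algorithm can tell the two cases apart.

We prove that there is no such algorithm, even for patterns with a fixed number of rows. Hence the dichotomy has no effective characterization, and in the bounded case neither the saturation function nor the size of a smallest witness has a computable bound in terms of the size of $P$. We also confirm a conjecture of Brualdi and Cao: for $m,n\ge k$, every maximal $m\times n$ matrix avoiding the cyclically shifted identity matrix $J_k$ has exactly $(k-1)(m+n-k+1)$ ones.
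\end{abstract}

\section{Introduction}

An extremal problem asks how dense a structure can be if it avoids a given substructure. The corresponding saturation problem asks how sparse it can be if nothing can be added to it without creating the substructure. For forbidden $0$-$1$ submatrices the second question has only two possible answers, up to constant factors. This paper is about the difficulty of finding out which one is correct.

\bigskip
{\bf Extremal and saturation functions.}
All matrices are $0$-$1$ matrices, and a \emph{pattern} is a nonzero matrix. An \emph{embedding} of a pattern $P$ in a matrix $M$ is a pair of increasing maps, from the rows and columns of $P$ to those of $M$, that takes $1$ entries to $1$ entries. If there is one, then $M$ \emph{contains} $P$, and otherwise $M$ \emph{avoids} $P$. A matrix that avoids $P$ is \emph{saturating} for $P$ if it contains $P$ as soon as any $0$ is changed to a $1$. The \emph{weight} of a matrix is its number of $1$ entries. The smallest and the largest weight of an $m\times n$ matrix saturating for $P$ are $sat(P,m,n)$ and $ex(P,m,n)$, and $sat(P,n)=sat(P,n,n)$.

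\bigskip
{\bf Witnesses.}
Let $P$ have no empty (that is, all-$0$) rows or columns, and let $M$ avoid $P$. Following Berendsohn~\cite{berendsohn}, we call a row or column of $M$ \emph{expandable} if it is empty and a $1$ placed anywhere in it creates $P$. We call $M$ a \emph{witness} for $P$ if it has an expandable row and an expandable column. Such a $P$ has a bounded saturation function if and only if it has a witness \cite{berendsohn,fk}.

\bigskip
{\bf History of the dichotomy.}
Saturation of $0$-$1$ matrices was first considered by Brualdi and Cao~\cite{bc}. The basic general result is due to Fulek and Keszegh.

\begin{theorem}[\cite{fk}]\label{thm:dichotomy}
Every pattern $P$ has $sat(P,n)=O(1)$ or $sat(P,n)=\Theta(n)$.
\end{theorem}

They found several classes of patterns of the second kind and a $5\times5$ pattern of the first kind. They asked if boundedness is decidable, and observed that a computable bound on the size of a smallest witness would suffice for this.

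Geneson~\cite{geneson} then showed that almost all permutation matrices have bounded saturation functions. Berendsohn~\cite{berendsohn} proved that a permutation matrix has a bounded saturation function exactly when it is indecomposable. Brahms, Duan, Geneson and Greene~\cite{bdgg} classified the patterns of weight at most four and several further families. They also showed that, for a given $m_0$ and a pattern $P$ without empty columns, one can decide whether $sat(P,m_0,n)$ is bounded. Their bound on the size of a witness depends on $m_0$, and they suggested that a bound independent of $m_0$ may exist. The characterization of all patterns with bounded saturation function is still listed as open in~\cite{bk}.

\bigskip
{\bf Our results about the dichotomy.}
We answer the question of Fulek and Keszegh in the negative.

\begin{theorem}\label{thm:main}
There is an integer $k_0$ such that no algorithm decides, given a pattern $P$ with $k_0$ rows and without empty rows or columns, whether $sat(P,n)=O(1)$. More precisely, this problem is many-one equivalent to the halting problem.
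\end{theorem}

In particular, the patterns with linear saturation function are not recursively enumerable, so no effective list of sufficient conditions covers all of them. The proof also rules out the bounds sought in \cite{bdgg,fk}.

\begin{corollary}\label{cor:main}
For $k_0\times l$ patterns without empty rows or columns the following hold.
\begin{itemize}
\item[(i)] There is no computable function $f$ such that every $P$ with $sat(P,n)=O(1)$ has a witness with at most $f(l)$ rows and columns.
\item[(ii)] There is no computable function $f$ such that $sat(P,n)=O(1)$ implies $sat(P,n)\le f(l)$ for all $n$.
\item[(iii)] It is undecidable whether there is an $m_0$ with $sat(P,m_0,n)=O(1)$.
\end{itemize}
\end{corollary}

The proof has two parts. In Section~\ref{sec:seeds} we encode tilings by a finite family of forbidden matrices. This is a familiar technique, used for example by Braunfeld~\cite{braunfeld} for $3$-dimensional permutation classes. The main part is Section~\ref{sec:sat}, where a single pattern simulates the whole family. The difficulty there is that a witness must contain almost complete copies of the very pattern that it avoids.

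\bigskip
{\bf Our result about $J_k$.}
Let $J_k$ be the $k\times k$ matrix with ones at $(k,1)$ and at $(i,i+1)$ for $i<k$. Brualdi and Cao conjectured the following statement and proved it for $k=3$~\cite{bc}. For general $k$, Fulek and Keszegh~\cite{fk} proved a lower bound on $sat(J_k,m,n)$ which for $m=n$ is about half of the conjectured value.

\begin{theorem}\label{thm:jk}
If $m,n\ge k\ge3$, then
\[sat(J_k,m,n)=ex(J_k,m,n)=(k-1)(m+n-k+1).\]
\end{theorem}

This follows quickly by combining the staircase found in~\cite{fk} with a known theorem on fillings of Ferrers diagrams, see Section~\ref{sec:jk}.

\bigskip
{\bf Conventions.}
From now on \emph{entry} means $1$ entry. Rows are ordered from top to bottom and columns from left to right. A column \emph{contains} a row if it has an entry in that row, and we often describe a column by the set of rows it contains. The word \emph{between} always means strictly between.

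\section{Seeds and solutions}\label{sec:seeds}

\begin{definition}\label{def:instance}
An \emph{instance} consists of a pattern $S$, called the \emph{seed}, and patterns $F_1,\dots,F_s$, where $s\ge1$. None of them has an empty row, and each of their columns has at least two entries. The first two rows of $S$ are denoted by $z_0$ and $w_0$.

A \emph{solution} is a matrix $N$ that avoids $F_1,\dots,F_s$, together with a fixed embedding of $S$ in $N$, with the following properties. The first row of $N$ is $z_0$. Every row $z$ above $w_0$ is nonempty, and the column of its leftmost entry has at least four entries below $z$. The rows above $w_0$ are called \emph{active}.

A solution is \emph{tidy} if it arises from $S$ by inserting rows between $z_0$ and $w_0$ and inserting one column $\gamma(z)$ for every active row $z$, so that
\begin{itemize}
\item the columns of $S$ get no new entries,
\item $\gamma(z)$ has exactly five entries, the top one being the leftmost entry of $z$,
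\item no other column contains all five rows of $\gamma(z)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:instances}
There are a set $\mathcal Q$ of nonnegative integers, many-one equivalent to the halting problem, and a computable sequence of instances $\mathcal I_0,\mathcal I_1,\dots$ such that
\begin{itemize}
\item[(i)] if $q\in\mathcal Q$, then $\mathcal I_q$ has a tidy solution,
\item[(ii)] if $\mathcal I_q$ has a solution, then $q\in\mathcal Q$,
\item[(iii)] $s$ and the numbers of rows of $S,F_1,\dots,F_s$ do not depend on $q$.
\end{itemize}
\end{lemma}

We use the standard encoding of computations by tilings (see e.g.~\cite{boas}) in the following form. Let $\Sigma$ be a finite alphabet with two distinguished letters $\iota\ne\alpha$, let $H,V\subseteq\Sigma^2$, and let $E,D\subseteq\Sigma$. A \emph{picture} is a finite rectangular array over $\Sigma$ such that
\begin{itemize}
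\item its top-left letter is $\iota$,
\item horizontally adjacent pairs are in $H$, and vertically adjacent pairs in $V$,
\item a letter of the array is in $E$ if and only if it is in the last column, and in $D$ if and only if it is in the last row.
\end{itemize}
These data can be fixed so that the following holds. The first row of every picture starts with $\iota\alpha^qx$ for some $q\ge0$ and some letter $x\ne\alpha$, and $\iota,\alpha$ occur only in the prefix $\iota\alpha^q$. The set $\mathcal Q$ of the values $q$ that occur is many-one equivalent to the halting problem.

Indeed, fix a Turing machine with a one-way infinite tape whose halting set $\mathcal Q$ on unary inputs is complete. Write the configurations of a halting run below each other, on a sufficiently long piece of tape. A letter records a tape cell and its two neighbors, including the head and the state. It also records whether the cell is first or last, and whether the configuration is initial or final. On top, add a row consisting of $\iota\alpha^q$ and padding, with $\iota$ above the end marker and $\alpha^q$ above the input. The correctness of such an array is a condition on adjacent pairs of letters.

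By discarding pairs that occur in no picture, we may assume that the two letters of a pair in $H$ agree on membership in $D$, and those of a pair in $V$ agree on membership in $E$.

\begin{proof}[Proof of Lemma \ref{lem:instances}]
The rows of the seed are, in this order,
\[z_0,\quad w_0,\quad w_1,\quad w_x\ (x\in\Sigma),\quad w_*,\quad g,\quad g'.\]
Its columns are $q$ copies of $\{g,g'\}$, then $\{z_0,w_0\}$, and finally an all-$1$ column $\mu$. Note that $\mu$ has more than five entries.

Consider any matrix with an embedded seed. A \emph{counter} is a column to the left of $\mu$ that contains $g$ and $g'$. A \emph{record} is a set of five entries in one column to the left of $\mu$, in rows $z<z_1<z_2<z_3<z_4$ with $z$ above $w_0$. We call $z$ its \emph{top}. For $x\in\Sigma$ let $d(x)\in\{0,1,2\}$ be the number of the conditions $x\notin E$, $x\notin D$ that hold. The record \emph{has letter} $x$ if $z_3=w_x$, $z_4=w_*$, the first $d(x)$ of the rows $z_1,z_2$ are above $w_0$, and the remaining ones are in $\{w_0,w_1\}$. In this case $z_1$ is its \emph{east row} if $x\notin E$, and $z_{d(x)}$ is its \emph{south row} if $x\notin D$. A record with a letter whose top is this east (south) row is an \emph{east (south) neighbor}. We impose the following rules.
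\begin{itemize}
\item[(R1)] No column to the left of $\mu$ has more than five entries.
\item[(R2)] Every record has a letter. If its top is $z_0$, this letter is $\iota$.
\item[(R3)] The letters of a record and of an east (south) neighbor form a pair in $H$ (in $V$).
\item[(R4)] If $\tau'$ is an east neighbor and $\tau''$ is a south neighbor of the same record, then the south row of $\tau'$ is the east row of $\tau''$, provided that both exist.
\item[(R5)] No counter is to the right of a record with letter $\iota$. At most one counter is between a record and an east neighbor with letter $\alpha$. If a record $\tau$ with letter $\iota$ or $\alpha$ has an east neighbor whose letter is not $\alpha$, then no counter is to the left of $\tau$.
\item[(R6)] At most $q$ columns to the left of $\mu$ contain both $w_\alpha$ and $w_*$.
\end{itemize}

A violation of (R1) is exhibited by six entries. A violation of (R2)--(R5) is exhibited by at most three records and the defining entries of at most two counters, and a violation of (R6) by $2(q+1)$ entries. Whether some entries exhibit a violation depends only on the relative order of their rows and columns, the rows of the seed, and $\mu$. Take such entries together with the entries that $\mu$ has in the seed, and delete all empty rows and columns. Let $F_1,\dots,F_s$ be all the matrices that can arise in this way. Rules (R1)--(R5) give a finite list that does not depend on $q$. Rule (R6) gives one matrix, which has the same rows as the seed. Every column has at least two entries. This defines $\mathcal I_q$ and proves (iii).

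For (i), take a picture with $q$ letters $\alpha$. Use one active row for each of its cells, in row-major order, starting with $z_0$. For a cell $z$ with letter $x$, let $\gamma(z)$ contain $z$, the cells immediately to the right of and below $z$ if they exist, the first $2-d(x)$ of the rows $w_0,w_1$, and the rows $w_x,w_*$. Place these columns to the left of the column $\{z_0,w_0\}$, from right to left in row-major order, with one counter in each of the first $q$ gaps between them. The resulting matrix $N$ satisfies all the rules. An embedding of some $F_j$ in $N$ has to send the last column of $F_j$ to $\mu$. It therefore fixes the rows of the seed, and its image exhibits a violation. So $N$ avoids every $F_j$. Finally, $N$ is tidy: the columns $\gamma(z)$ have different tops, and each contains a row outside the seed because the picture has at least two columns.

For (ii), let $N$ be a solution, so that $N$ satisfies all the rules. For an active row $z$, let $\tau(z)$ consist of the leftmost entry of $z$ and four entries below it in the same column. The column $\{z_0,w_0\}$ shows that $\tau(z_0)$ is to the left of $\mu$, so it is a record. If $\tau(z)$ is a record with east or south row $z'$, then $\tau(z')$ is not to the right of $\tau(z)$, so it is a record as well.

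Start at $\tau(z_0)$ and follow east rows. The tops move strictly down, so this sequence ends, at a letter in $E$. Either all of its letters are in $D$ or none is. In the latter case pass to the south rows of its members. By (R3), (R4) and our assumption on $V$, we get a new sequence in which each record is an east neighbor of the previous one and exactly the last letter is in $E$. We repeat this until the letters are in $D$, which happens because the tops again move down. The letters of these sequences form a picture.

Let this picture have $p$ letters $\alpha$, and let $\tau_0,\dots,\tau_p$ be the first $p+1$ records of its first row. By (R1) they lie in distinct columns, none of which is a counter. By (R6), $p\le q$. By (R5), each of the $q$ counters of the seed lies between $\tau_{i-1}$ and $\tau_i$ for some $1\le i\le p$, and there is at most one for each $i$. Thus $q=p\in\mathcal Q$.
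\end{proof}

\section{Saturation}\label{sec:sat}

Fix an instance $S,F_1,\dots,F_s$. We build from it a pattern $P$ that has an upper-left part $R$ and a lower-right part $\Lambda$. All columns of $R$ precede all columns of $\Lambda$. The last row $u$ of $R$ is also the first row of $\Lambda$, and $P$ has no entries outside the two parts.

\bigskip
{\bf The lower part.}
The rows and the columns of $\Lambda$ are, in order,
\begin{gather*}
u,\ v,\ \sigma^-,\ v',\ \sigma^+,\ \varepsilon,\ \sigma_0,\ [F_1],\ \sigma_1,\ \dots,\ [F_s],\ \sigma_s,\ \beta,\\
h,\ b,\ K_0,\ [F_1],\ K_1,\ \dots,\ [F_s],\ K_s,\ e,
\end{gather*}
where $[F_j]$ stands for the rows or the columns of a block equal to $F_j$. The other columns are
\begin{gather*}
h=\{u,v,v'\},\qquad b=\{\beta\},\qquad e=\{\varepsilon\},\\
K_i=\{u,\sigma_0\}\quad(i<s),\qquad K_s=\{u,\sigma^-,\sigma^+,\sigma_0,\dots,\sigma_s\},
\end{gather*}
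see Figure~\ref{fig:lambda}. A \emph{track} is a copy of the matrix obtained from $\Lambda$ by deleting the columns $h,b,e$ and the rows $v,v',\varepsilon,\beta$. The columns $K_0,\dots,K_s$ of a track are its \emph{keys}. Its rows from $\sigma_0$ to $\sigma_s$ form its \emph{body}, and $\sigma_0$ is its \emph{spine}. When a track lies in a larger matrix, the rows of that matrix between $\sigma^-$ and $\sigma^+$ form its \emph{window}.

\begin{figure}[ht]
\[
\begin{array}{c|cccccccc}
 &h&b&K_0&&K_1&&K_2&e\\ \hline
u&\bullet&&\bullet&&\bullet&&\bullet&\\
v&\bullet&&&&&&&\\
\sigma^-&&&&&&&\bullet&\\
v'&\bullet&&&&&&&\\
\sigma^+&&&&&&&\bullet&\\
\varepsilon&&&&&&&&\bullet\\
\sigma_0&&&\bullet&&\bullet&&\bullet&\\
&&&&F_1&&&&\\
\sigma_1&&&&&&&\bullet&\\
&&&&&&F_2&&\\
\sigma_2&&&&&&&\bullet&\\
\beta&&\bullet&&&&&&
\end{array}
\]
\caption{The lower part $\Lambda$ for $s=2$.}\label{fig:lambda}
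\end{figure}

\bigskip
{\bf The upper part.}
The matrix $R$ holds the seed and $s+5$ tracks $G_1,\dots,G_5$, $T_1,\dots,T_s$. From $T_j$ we delete the rows and columns of its block $F_j$, but we still call it a track. Let $U_j$ and $L_j$ be the parts of its body above and below the deleted block. Let $A_j$ and $B_j$ be its columns to the left and to the right of that block. The tracks have disjoint bodies and disjoint sets of columns. The rows of $R$ are, from top to bottom:
\begin{enumerate}
\item eight rows, called $1,2,\dots,8$;
\item the body of $G_1$, then the spines of $G_2$ and $G_3$;
\item $U_1,U_2,\dots,U_s$, then the rest of the body of $G_2$;
\item a row $f$, the rows of $S$, then the rest of the body of $G_3$;
\item three rows $f',\lambda,f''$, then the body of $G_4$, then the body of $G_5$;
\item $L_s,L_{s-1},\dots,L_1$;
\item three rows $y,\lambda',u$.
\end{enumerate}
The first row of every track is row $1$. The rows $\sigma^-,\sigma^+$ of the tracks are as follows.
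\[
\begin{array}{c|cccc}
\text{track}&G_1,T_1,\dots,T_s&\ G_2,G_3\ &\ G_4\ &\ G_5\ \\ \hline
(\sigma^-,\sigma^+)&(3,5)&(6,8)&(f,w_0)&(f',f'')
\end{array}
\]
Denote the first keys of $G_1,G_2,G_3$ by $c_2,c_3,c_4$. The columns of $R$ are, from left to right:
\begin{enumerate}
\item $a=\{\lambda,\lambda'\}$, $t=\{1\}$ and $c_1=\{1,2,3,4,5\}$;
\item $c_2$, then $A_s,A_{s-1},\dots,A_1$;
\item $c_3$, the columns of $S$, then $c_4$;
\item $B_1,B_2,\dots,B_s$;
\item the remaining columns of $G_1,G_2,G_3$, then the columns of $G_4,G_5$;
\item four \emph{heavy} columns, each containing all rows of $R$ except $1$ and $\lambda'$.
\end{enumerate}
Finally, $c_2$ gets three additional entries, in rows $2$, $7$ and $y$. These entries, those listed with the columns, and those of the seed and the tracks are all the entries of $R$.

The pattern $P$ has no empty rows or columns. Its only columns with a single entry are $t$, $b$ and $e$. A heavy column has at least two entries more than any column that is not heavy. Every track has a row of the heavy columns between its row $\sigma^+$ and its spine.

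Informally, a witness has to contain two almost complete copies of $P$, the second hanging from row $u$ of the first. No track of the second copy can then be completed to $\Lambda$. The tracks $G_i$ force a solution to grow from the seed inside a certain box, and $T_j$ forbids $F_j$ in this box.

\begin{lemma}\label{lem:necessary}
If a matrix $W$ avoids $P$ and has an expandable column, then the instance has a solution.
\end{lemma}

\begin{proof}
Let $c_0$ be the expandable column. For every row $r$ of $W$, adding the entry $(r,c_0)$ creates an embedding $Z$ of $P$ that uses this entry. The column of $P$ sent to $c_0$ must be $t$, $b$ or $e$. Accordingly, we say that $Z$ is a \emph{$t$-copy}, a \emph{$b$-copy} or an \emph{$e$-copy serving} $r$. As $W$ avoids $P$, no entry of $W$ can replace $(r,c_0)$. Hence:
\begin{itemize}
\item[$(*)$] If $Z$ is a $t$-copy serving $r$, then $r$ has no entry between $Z(a)$ and $Z(c_1)$. If $Z$ is an $e$-copy serving $r$, then $r$ has no entry to the right of $Z(K_s)$, and in particular none to the right of $c_0$.
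\end{itemize}
The last row of $W$ can only be served by a $b$-copy. Among all $b$-copies choose $Y$ with $Y(\sigma_s)$ as high as possible. Then every row served by a $b$-copy is below $Y(\sigma_s)$.

We claim that all columns between $Y(h)$ and $Y(K_0)$ are empty. Otherwise let $(r,c)$ be a lowest entry in them. If $r$ is below $Y(\sigma_s)$, this entry can play the role of $(\beta,b)$ in $Y$, which is impossible. So $r$ is served by a $t$-copy or an $e$-copy $Z$. By $(*)$, one of $Z(a),Z(c_1)$ in the first case, and $Z(K_s)$ in the second, is equal to $c$ or lies between $c$ and $c_0$. This column has an entry below $r$, contradicting the choice of $(r,c)$.

Row $Y(u)$ is above $Y(\sigma_s)$ and has entries in $Y(h)$ and $Y(K_0)$. So it is served by a $t$-copy $X$, and $(*)$ and the claim give
\[X(1)=Y(u),\qquad X(a)=Y(h),\qquad X(c_1)=Y(K_0).\]
From now on we identify the rows and columns of $R$ with their images under $X$. Each of $a,c_1,c_2$ contains row $1$ in $W$. There is no embedding of $\Lambda$ in $W$ that sends $u$ to row $1$ and $h$ to one of $a,c_1,c_2$, since together with the restriction of $Y$ to $R$ it would be an embedding of $P$.

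Say that $c\in\{a,c_1,c_2\}$ \emph{fits} a track if, in $W$, it has an entry in the window of the track and an entry between row $1$ and the row $\sigma^-$ of the track. Such a column can play the role of $h$, and a heavy column can always play the role of $e$. Therefore:
\begin{itemize}
\item[$(**)$] If $c$ fits $G_i$, then no column between $c$ and the first key of $G_i$ has an entry below the body of $G_i$.
\end{itemize}
The lowest entry of the last key of $T_1$ is below the bodies of $G_4$ and $G_5$, to the right of $c_2$, and to the left of these two tracks. So by $(**)$ none of $a,c_1,c_2$ fits $G_4$ or $G_5$. We draw four conclusions.
\begin{itemize}
\item[(1)] No row above $f'$ is served by a $b$-copy. Indeed, $a$ contains $\lambda$ and does not fit $G_5$, so it has no entry between rows $1$ and $f'$. As $a=Y(h)$ contains $Y(v)$, we get $f'\le Y(v)<Y(\sigma_s)$.
\item[(2)] The columns $c_1,c_2$ have no entry between $f$ and $w_0$, since they contain row $2$ and do not fit $G_4$.
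\item[(3)] No column between $c_1$ and $c_2$, or between $c_2$ and $c_3$, has an entry below $f$. Indeed, $c_1$ fits $G_1$ by rows $2,4$, and $c_2$ fits $G_2$ by rows $2,7$.
\item[(4)] No column between $c_2$ and $c_4$ has an entry below the body of $G_3$, since $c_2$ fits $G_3$.
\end{itemize}

Let the \emph{box} be the submatrix of $W$ formed by the columns $c$ with $c_3\le c<c_4$ and by the rows below $f$ down to the last row of $G_3$. It contains the seed. For every $j$ the box lies between $U_j$ and $L_j$, and between $A_j$ and $B_j$. So a copy of $F_j$ in the box would fill in the missing block of $T_j$. Since $c_1$ fits $T_j$ and $(y,c_2)$ can play the role of $(\beta,b)$, we would get an embedding of $\Lambda$ of the kind excluded above. Thus the box avoids $F_1,\dots,F_s$.

Let $z$ be a row above $w_0$ with an entry in the box. By (1) and $(*)$ it is served by a $t$-copy $Z$. The column $Z(c_1)$ contains $z$ and four rows below it. By $(*)$ it is the first column to the right of $c_0$ that contains $z$, so $Z(c_1)<c_4$. The columns between $c_0$ and $c_1$ are empty, so (2) and (3) give $Z(c_1)\ge c_3$. By (4), all five entries are in the box. Hence we get a solution by deleting from the box its empty rows and its rows above $z_0$.
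\end{proof}

\begin{lemma}\label{lem:column}
If the instance has a tidy solution $N$, then some matrix $W$ avoids $P$ and has an expandable column. This column remains expandable when empty rows are appended below $W$.
\end{lemma}

\begin{proof}
The matrix $W$ will be a union of copies of $P$, each with one entry removed. We write a copy as a map from the rows and columns of $P$ to those of $W$.

Start with a copy $Y$ of $P$ without its last row. Its column $c_0=Y(b)$ is empty. Add a copy $X$ of $P$ without the entry of $t$, with
\[X(1)=Y(u),\qquad X(a)=Y(h),\qquad X(t)=c_0,\qquad X(c_1)=Y(K_0).\]
The other rows of $X$ are inserted directly below $Y(u)$, and its other columns directly after $Y(K_0)$. As before, we identify the rows and columns of $R$ with their images under $X$. Extend the seed of $X$ to $N$ by inserting the new rows of $N$ between $z_0$ and $w_0$, and its new columns between $c_3$ and $c_4$. Call all the rows created so far \emph{old}.

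For every old row $r\ne1$ add a copy $Z_r$ of $P$ without the entry of $t$, with $Z_r(1)=r$, $Z_r(a)=a$, $Z_r(t)=c_0$ and
\[
Z_r(c_1)=\begin{cases}
\gamma(r)&\text{if $r$ is an active row of $N$,}\\
c_2&\text{if $r=7$,}\\
\text{a fresh column}&\text{if $r=\lambda$,}\\
c_1&\text{otherwise.}
\end{cases}
\]
If $r$ is active, then $Z_r(2),\dots,Z_r(5)$ are the four lower rows of $\gamma(r)$. All rows and columns of $Z_r$ not yet specified are \emph{fresh}, that is, they are used by no other copy. Fresh rows are placed below all old rows, and fresh columns directly before the heavy columns of $X$, respecting the order within each copy. This defines $W$.

An entry added to $c_0$ in an old row completes $X$ or some $Z_r$. An entry added to $c_0$ in any lower row completes $Y$. It remains to prove that $W$ avoids $P$. We use two facts.
\begin{itemize}
\item[(a)] Every nonempty column other than $a,c_1,c_2$ belongs to just one copy and has only the entries of that copy.
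\item[(b)] If $Z$ is $X$ or some $Z_r$, then row $Z(\lambda)$ has no entry to the left of $a$, and row $Z(1)$ has no entry between $a$ and $Z(c_1)$.
\end{itemize}
Only the last assertion needs comment. It is trivial if $Z(c_1)=c_1$. For $Z_7$ it holds because $c_1$ does not contain row $7$. For $Z_\lambda$ it holds because, outside $Z_\lambda$, row $\lambda$ has entries only in $a$ and in the heavy columns of $X$. For an active row $r$ it holds because $\gamma(r)$ has the leftmost entry of $r$.

Suppose that $\varphi$ is an embedding of $P$ in $W$. One of the four heavy columns is sent to a column other than $a,c_1,c_2$. By (a), this is a heavy column of some copy $Z$. The two columns have the same number of entries, so $\varphi$ agrees with $Z$ on all rows of $R$ except possibly $1$ and $\lambda'$.

\medskip
\emph{Case 1: $Z\ne Y$.} The only columns containing both $Z(7)$ and $Z(y)$ are $Z(c_2)$ and the heavy columns of $Z$. For $Z=Z_r$ this holds because these rows are fresh. For $Z=X$ it holds because $c_1$ does not contain row $7$, while an old row contained in a fresh column of $Z_r$ is either $r$ or a row of $N$. Among these columns only $Z(c_2)$ has an entry above $Z(2)$, and its only such entry is in row $Z(1)$. Hence $\varphi(c_2)=Z(c_2)$ and $\varphi(1)=Z(1)$.

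So $\varphi(c_1)$ is to the left of $Z(c_2)$ and contains $Z(1),\dots,Z(5)$. We claim that $\varphi(c_1)=Z(c_1)$. Unless $Z=Z_r$ with $r$ active, $Z(c_1)$ is the only column to the left of $Z(c_2)$ that contains $Z(2)$. If $r$ is active, then a column to the left of $Z_r(c_2)$ that contains $r$ is either fresh or a column of $N$. A fresh column contains at most four rows of $N$, because $c_1$ is the only column of $P$ that contains all of the rows $1,\dots,5$. As $N$ is tidy, $\varphi(c_1)=\gamma(r)$, and the claim follows.

The column $\varphi(a)$ contains $Z(\lambda)$, so by (b) it is not to the left of $a$. Thus $\varphi(t)$ lies between $a$ and $Z(c_1)$ and contains $Z(1)$, contradicting (b).

\medskip
\emph{Case 2: $Z=Y$.} Now $\varphi(u)$ is row $1$. Every column of $\Lambda$ has an entry below $u$, and the first three columns of $W$ with an entry below row $1$ are $a,c_1,c_2$. Hence $\varphi(K_s)>\varphi(K_0)\ge c_2$. The columns to the right of $c_2$ that contain row $1$ are keys of the tracks of $X$, or are among $Y(K_1),\dots,Y(K_s)$. By (a) and by counting entries, $\varphi(K_s)$ is either $Y(K_s)$ or the last key of a track $T$, and $\varphi$ sends $\sigma^-,\sigma^+,\sigma_0,\dots,\sigma_s$ to the corresponding rows of $Y$ or $T$.

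From $c_2$ on, only $s$ columns contain both row $1$ and $Y(\sigma_0)$, which excludes $Y(K_s)$. From $c_2$ on, the columns containing both row $1$ and the spine of $T$ are exactly the $s+1$ keys of $T$. So $\varphi$ sends $K_0,\dots,K_s$ to the keys of $T$.

The column $\varphi(h)$ contains row $1$ and a row of the window of $T$. The four windows in $W$ are $\{4\}$, $\{7\}$, the set of active rows, and $\{\lambda\}$. Among the columns containing row $1$, only $c_1$ contains row $4$, only $c_2$ contains row $7$, none contains an active row, and only $a$ contains $\lambda$. In particular $T\ne G_4$. We exclude the other tracks in turn.
\begin{itemize}
\item If $T=G_5$, then $\varphi(h)=a$. But $a$ has no entry between rows $1$ and $f'$, so there is no place for $\varphi(v)$.
\item If $T=G_1$, then $\varphi(h)=c_1$ and $\varphi(K_0)=c_2$ are adjacent, so there is no place for $\varphi(b)$.
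\item If $T=G_2$, then $\varphi(b)$ is between $c_2$ and $c_3$. These columns have entries only in row $1$ and in $U_1,\dots,U_s$, so none below the body of $G_2$.
\item If $T=G_3$, then $\varphi(b)$ is between $c_2$ and $c_4$. These columns have no entries below the last row of $S$, so none below the body of $G_3$.
\item If $T=T_j$, then the block $F_j$ is mapped between $U_j$ and $L_j$, and between $A_j$ and $B_j$. The columns in this range are $c_3$, $c_4$, those of $A_i$ and $B_i$ for $i<j$, and those of $N$. Apart from the columns of $N$, they have entries only above $U_j$ or below $L_j$. Hence $N$ contains $F_j$, a contradiction.\qedhere
\end{itemize}
\end{proof}

An expandable row can be had for every instance. The idea of using two copies that share the rows next to the empty row is taken from the witnesses in~\cite{berendsohn}.

\begin{lemma}\label{lem:row}
Some matrix $W'$ avoids $P$ and has an expandable row. This row remains expandable when empty columns are appended to the right of $W'$.
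\end{lemma}

\begin{proof}
Take a copy $C$ of $P$ without its last column $e$, and to the right of it a copy $C'$ of $P$ without its first column $a$. Identify the consecutive rows $\sigma^+,\varepsilon,\sigma_0$ of $C$ with the consecutive rows $y,\lambda',u$ of $C'$. The middle one of these, $r_0$, is empty. Place the rows of $C'$ above $y$ above all rows of $C$, and the rows of $C'$ below $u$ below all rows of $C$. Finally, give every column of $C$ an entry in row $C'(\lambda)$. This defines $W'$.

An entry added to $r_0$ in a column of $C$ makes that column the missing first column of $C'$. An entry added to $r_0$ further to the right completes $C$.

Suppose that $\varphi$ is an embedding of $P$ in $W'$. By counting entries, the first heavy column is sent to a heavy column of $C'$ or of $C$. In the first case $\varphi(y)=C'(y)$ and $\varphi(u)=C'(u)$. So $\varphi(\lambda')$ is the empty row $r_0$, which is impossible.

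In the second case $\varphi(t)$ is a column of $C$, so $\varphi(1)$ is not above $C'(\lambda)$. The image of the heavy column therefore does not use the extra entry in row $C'(\lambda)$, and $\varphi(u)=C(u)$. The only column that contains $C(u)$ and $s+3$ rows below it is $C(K_s)$. So $\varphi(\sigma^+)=C(\sigma^+)$ and $\varphi(\sigma_0)=C(\sigma_0)$. Then $\varphi(\varepsilon)=r_0$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P_q$ be the pattern built from the instance $\mathcal I_q$ of Lemma~\ref{lem:instances}. It is computable from $q$, and its number of rows $k_0$ does not depend on $q$.

If $q\notin\mathcal Q$, then by Lemmas~\ref{lem:instances} and~\ref{lem:necessary} no matrix saturating for $P_q$ has an empty column. Hence
\begin{equation}\label{eq:no}
sat(P_q,m,n)\ge n\qquad\text{for all }m,n\ge1.
\end{equation}

If $q\in\mathcal Q$, take $W$ and $W'$ from Lemmas~\ref{lem:column} and~\ref{lem:row}. As in~\cite{berendsohn}, combine them into
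\[M=\begin{pmatrix}{\bf 0}&W\\ W'&{\bf 0}\end{pmatrix}.\]
An embedding of $P_q$ in $M$ would have to use entries of both blocks. It would then send the entry of $t$, which is in the first row, into $W$, and the entry of $b$, which is in the last row, into $W'$. This is impossible because $t$ is to the left of $b$. So $M$ avoids $P_q$, and by the two lemmas it is a witness.

Let $M$ have size $m_0\times n_0$. Add entries to it until it is saturating. The expandable row and column stay empty. Since $P_q$ has no empty rows or columns, repeating this row and this column keeps the matrix saturating. Hence
\begin{equation}\label{eq:yes}
sat(P_q,m,n)\le m_0n_0\qquad\text{for all }m\ge m_0,\ n\ge n_0.
\end{equation}

So $sat(P_q,n)=O(1)$ if and only if $q\in\mathcal Q$. Conversely, boundedness reduces to the halting problem, because one can search for a witness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
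Let $P_q$ have $l$ columns. With a function as in (i), we could decide whether $q\in\mathcal Q$ by checking finitely many matrices. With a function as in (ii), we could do so by comparing $sat(P_q,f(l)+1)$ with $f(l)$, in view of~\eqref{eq:no}. Part (iii) follows from \eqref{eq:no} and~\eqref{eq:yes}.
\end{proof}

\section{Saturation of $J_k$}\label{sec:jk}

A \emph{Ferrers diagram} $\Delta$ is a finite set of positions that is closed under moving up and moving left. A \emph{chain} in $\Delta$ is a sequence of positions, each strictly above and strictly to the right of the previous one, whose bounding rectangle lies in $\Delta$. We use the following theorem, which goes back to Jonsson~\cite{jonsson}. It is also contained in the results of Serrano and Stump~\cite[Section~2]{ss} and of Rubey~\cite[Section~3]{rubey}, who identify the complements of the sets in question with reduced pipe dreams of a single permutation.

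\begin{theorem}[\cite{jonsson,rubey,ss}]\label{thm:pure}
Let $r\ge1$ and let $\Delta$ be a Ferrers diagram. All inclusion-maximal subsets of $\Delta$ without a chain of length $r+1$ have the same size.
\end{theorem}

This size is the number of positions of $\Delta$ that lie in its first $r$ rows or its first $r$ columns. To see this, take the first $r$ rows of $\Delta$ and the last $r$ positions of each other row (the whole row if it is shorter). This set has the stated size. A chain in it is confined to $r$ rows or to $r$ columns, according to where its lowest position is. Any other position $(i,j)$ of $\Delta$ forms a chain with $(r,j+1),\dots,(1,j+r)$, so the set is maximal.

\begin{proof}[Proof of Theorem \ref{thm:jk}]
By reversing the order of the columns, we may replace $J_k$ by the pattern $J_k'$ with entries $(k,k)$ and $(i,k-i)$ for $i<k$. Let $M$ be an $m\times n$ matrix saturating for $J'_k$, and let $r=k-2$. Let $\Delta$ be the Ferrers diagram of the positions that have an entry of $M$ strictly below and strictly to the right of them. Any matrix contains $J'_k$ if and only if the diagram defined from it in this way has a chain of $r+1$ entries.

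On each of the $m+n-1$ diagonals $j-i=\text{const}$, take the first position outside $\Delta$. These positions form the staircase of~\cite{fk}. Every entry $(i,j)$ outside $\Delta$ is on the staircase, because $(i-1,j-1)\in\Delta$ if $i,j>1$. Adding an entry in $\Delta$ or on the staircase does not change $\Delta$. Since $M$ is saturating, the whole staircase consists of entries, and the entries in $\Delta$ form a maximal set without a chain of length $r+1$.

No copy of $J_k'$ can have an entry at $(m,k-1)$ or at $(k-1,n)$, so both are entries of $M$. Thus $\Delta$ contains the first $r$ rows and the first $r$ columns of the top-left $(m-1)\times(n-1)$ rectangle, and it lies in this rectangle. By Theorem~\ref{thm:pure} and the remark after it, the weight of $M$ is
\[m+n-1+r(m+n-2-r)=(k-1)(m+n-k+1).\qedhere\]
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that an effective description of the two sides of Theorem~\ref{thm:dichotomy} can exist only for restricted classes of patterns, and that fixing the number of rows is not always enough of a restriction. Our constant $k_0$ depends on a Turing machine and is very large. It would be interesting to know the least number of rows for which the problem is undecidable.

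The construction relies on $P$ having only three columns with a single entry, as this limits the ways in which a row can be served. Permutation matrices, where the problem is decidable~\cite{berendsohn}, are at the opposite extreme. We do not know whether it is decidable for all patterns with exactly one entry in each column.

Finally, the same decidability question has been asked for induced poset saturation~\cite{klmpp}. Our proof makes constant use of the order of the rows and columns, and it does not settle that question.

\end{document}
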